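\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[dvipsnames]{xcolor}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\baselinestretch}{1.1}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\newcommand{\B}{\mathcal{B}}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}

\begin{document}

\title{\bf An extremal argument for hypergraph colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Wanless and Wood gives a local condition under which a hypergraph has at least $\beta^n$ list colourings that avoid prescribed patterns, where $n$ is the number of vertices. It is proved by induction on a stronger statement, following a method of Rosenfeld. This note gives a simpler proof of the full theorem, with no induction and no auxiliary lemma. Choose a largest set $A$ of vertices that maximises the number of valid colourings of $A$ divided by $\beta^{|A|}$. A single count shows that $A$ contains every vertex. The same idea gives short proofs of the Lov\'asz Local Lemma and of Bernshteyn's Local Cut Lemma.
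\end{abstract}

\section{Hypergraph Colouring}

Erd\H{o}s and Lov\'asz~\cite{EL75} devised the Local Lemma in order to colour hypergraphs of bounded degree with few colours. In 2020, Wanless and Wood~\cite{WW22} showed that direct counting often does slightly better, and produces exponentially many colourings.

In this note, a \defn{hypergraph} $G$ has a finite vertex set $V(G)$ and a finite family $E(G)$ of non-empty subsets of $V(G)$, called \defn{edges}. Parallel edges are allowed. If all edges have $r$ vertices, then $G$ is \defn{$r$-uniform}. The \defn{degree} of a vertex counts the edges through it. A \defn{$c$-list assignment} $L$ gives each vertex $v$ a set $L(v)$ of $c$ integers, called \defn{colours}. An \defn{$L$-colouring} of a set $A\subseteq V(G)$ picks a colour from $L(v)$ for each $v\in A$. A colouring of $V(G)$ is \defn{proper} if every edge receives at least two colours.

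\begin{thm}[{\cite[Theorem~2]{WW22}}]
\label{Proper}
Let $G$ be an $r$-uniform hypergraph with maximum degree $\Delta$, where $r\geq3$ and $\Delta\geq1$. Let
$$\beta:=\big((r-2)\Delta\big)^{1/(r-1)}\quad\text{and}\quad c:=\ceil*{\frac{r-1}{r-2}\,\beta}.$$
Then $G$ has at least $\beta^{|V(G)|}$ proper $L$-colourings for each $c$-list assignment $L$.
\end{thm}

Wanless and Wood deduce this from their main result, Theorem~\ref{General} below, which also covers star, frugal and nonrepetitive colourings, independent transversals, Ramsey numbers and $k$-SAT. Their proof follows Rosenfeld~\cite{Rosenfeld20}, whose method is related to the power series method for words~\cite{BG07} and to entropy compression~\cite{GMP14}. One shows by induction that, in every induced sub-hypergraph, deleting any vertex divides the number of valid colourings by at least $\beta$. This is the simplest previous proof that we know of, and it remains the standard one; see \cite[Lemma~4.1]{YZ26} for a recent use.

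Our contribution is to replace this inductive lemma by one extremal choice. The way we count bad extensions of a colouring is that of Rosenfeld and of Wanless and Wood, but we need the count for only one set and one vertex. Choosing a subset that optimises a ratio is a familiar device elsewhere, notably in Petridis's proof of Pl\"unnecke's inequality~\cite{Petridis12} and in the passage to a spread family in work on sunflowers~\cite{ALWZ21}. We have not seen it used for this theorem or for the local lemmas.

Section~\ref{Framework} contains the whole proof. Section~\ref{Examples} deduces Theorem~\ref{Proper} and gives two further uses of the idea. Section~\ref{Reflection} compares the proof with its predecessors.

\section{General Framework}
\label{Framework}

The following definitions are those of \cite{WW22}. Let $G$ be a hypergraph, and for each edge $e$ let $\B_e$ be a set of forbidden colourings $e\to\mathbb{Z}$. A set $S\subseteq e$ \defn{determines} $\B_e$ if distinct members of $\B_e$ have distinct restrictions to $S$. Writing $\B:=(\B_e:e\in E(G))$, call $(G,\B)$ an \defn{instance} if, whenever $v\in e$, some subset $S$ of $e\setminus\{v\}$ determines $\B_e$. With $S$ as small as possible, the \defn{weight} of $(v,e)$ is $|e|-1-|S|$. Let \defn{$E_k(v)$} count the edges $e\ni v$ for which $(v,e)$ has weight $k$.

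A colouring $\phi$ of a set $A\subseteq V(G)$ is \defn{good} if $\phi|_e\notin\B_e$ for every edge $e\subseteq A$. The empty colouring is good, as is every restriction of a good colouring.

\begin{thm}[{\cite[Theorem~3]{WW22}}]
\label{General}
Let $(G,\B)$ be an instance, let $\beta\geq1$ be real, and let $c\geq1$ be an integer. Suppose that each vertex $v$ satisfies
\begin{equation}
\label{Key}
c\;\geq\;\beta+\sum_{k\geq0}\beta^{-k}E_k(v).
\end{equation}
Then for each $c$-list assignment $L$, there are at least $\beta^{|V(G)|}$ good $L$-colourings of $V(G)$. In particular, there is at least one.
\end{thm}

\begin{proof}
For $A\subseteq V(G)$, let $P(A)$ be the number of good $L$-colourings of $A$. Choose $A$ to maximise
$$P(A)\big/\beta^{|A|},$$
and subject to this, to maximise $|A|$. The empty set has ratio $1$, so it suffices to show that $A=V(G)$. Suppose that some vertex $v$ is not in $A$.

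The good $L$-colourings of $A$ have $c\,P(A)$ extensions $\phi$ to $L$-colourings of $A\cup\{v\}$. If $\phi$ is not good, then $\phi|_e\in\B_e$ for some edge $e$ with $v\in e\subseteq A\cup\{v\}$. Fix such an edge $e$, and say $(v,e)$ has weight $k$. Then there is a $k$-set $T\subseteq e\setminus\{v\}$ such that $e\setminus(T\cup\{v\})$ determines $\B_e$. So each $\phi$ with $\phi|_e\in\B_e$ can be recovered from its restriction to $A\setminus T$, which is good. Hence there are at most $P(A\setminus T)$ such $\phi$, and $P(A\setminus T)\leq\beta^{-k}P(A)$ by the choice of $A$. Summing over $e$ and using \eqref{Key},
$$P(A\cup\{v\})\;\geq\;c\,P(A)-\sum_{k\geq0}E_k(v)\,\beta^{-k}P(A)\;\geq\;\beta\,P(A).$$
Thus $A\cup\{v\}$ is a larger set that maximises the ratio, a contradiction.
\end{proof}

The stronger statement used by Wanless and Wood \cite[Lemma~4]{WW22} comes out as a by-product. Condition \eqref{Key} passes to each induced sub-hypergraph $H$, and the proof shows that $V(H)$ maximises the ratio among its subsets. So $P(V(H))\geq\beta\,P(V(H)\setminus\{v\})$ for every vertex $v$ of $H$.

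\section{Examples}
\label{Examples}

We first derive Theorem~\ref{Proper}, and then apply the extremal choice to two other known results. Nothing in this section is needed for Theorem~\ref{General}.

\subsection{Proper Colouring}

For Theorem~\ref{Proper}, follow \cite{WW22} and let $\B_e$ consist of the constant colourings of $e$, so that good means proper. Any one vertex of $e$ determines $\B_e$ and the empty set does not, so all weights equal $r-2$. Since $\beta^{r-1}=(r-2)\Delta\geq1$, the right side of \eqref{Key} is at most
$$\beta+\Delta\beta^{2-r}\;=\;\beta+\frac{\beta}{r-2}\;\leq\;c.$$
Now apply Theorem~\ref{General}.

\subsection{The Lov\'asz Local Lemma}

The usual proofs of the next theorem use an induction much like Rosenfeld's; see Sason~\cite{Sason26} for a recent account.

\begin{thm}[\cite{EL75,Spencer77}]
Let $X_1,\dots,X_n$ be events and let $x_1,\dots,x_n\in[0,1)$. Suppose that for each $i$ there is a set $N(i)\subseteq\{1,\dots,n\}\setminus\{i\}$ such that $X_i$ is independent of the $\sigma$-algebra generated by $\{X_j:j\notin N(i)\cup\{i\}\}$, and
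$$\Pr(X_i)\leq x_i\prod_{j\in N(i)}(1-x_j).$$
Then with probability at least $\prod_{i=1}^n(1-x_i)$, none of $X_1,\dots,X_n$ occurs.
\end{thm}

\begin{proof}
Let $P(A)$ be the probability that no $X_j$ with $j\in A$ occurs. Let $A$ be a largest set maximising $P(A)/\prod_{j\in A}(1-x_j)$. The empty set has ratio $1$, so it suffices to show that $A=\{1,\dots,n\}$. If $i\notin A$, then by independence and the choice of $A$,
$$P(A)-P(A\cup\{i\})\;\leq\;\Pr(X_i)\,P(A\setminus N(i))\;\leq\;\frac{\Pr(X_i)\,P(A)}{\prod_{j\in A\cap N(i)}(1-x_j)}\;\leq\;x_i\,P(A).$$
So $A\cup\{i\}$ also maximises the ratio, a contradiction.
\end{proof}

\subsection{The Local Cut Lemma}

Bernshteyn~\cite{Bernshteyn17} extended the Local Lemma to the following setting. Take a finite digraph, possibly with parallel arcs, and let $E(x,y)$ be the set of arcs from $x$ to $y$. Whenever $E(x,y)\neq\emptyset$, fix a real number $\omega(xy)\geq1$. The \defn{cost} of a directed walk is the product of $\omega$ along it. For $z$ reachable from $x$, let $d(x,z)$ be the least cost of a walk from $x$ to $z$. This is attained by a path, and $d(x,x)=1$.

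Let $U$ be a random set of vertices and $F$ a random set of arcs such that, with probability $1$, whenever $E(x,y)\neq\emptyset$:
\begin{enumerate}
\item[(a)] if $x\in U$, then $y\in U$;
\item[(b)] if $y\in U$ and $x\notin U$, then $F$ contains an arc in $E(x,y)$.
\end{enumerate}
The \defn{risk} $\rho(e)$ of an arc $e\in E(x,y)$ is the minimum of $\Pr(e\in F\mid z\in U)\,d(x,z)$ over the vertices $z$ reachable from $y$. Here a probability conditioned on a null event is taken to be $0$.

\begin{thm}[\cite{Bernshteyn17}]
\label{LCL}
Suppose that $\omega(xy)\geq1+\sum_{e\in E(x,y)}\rho(e)$ whenever $E(x,y)\neq\emptyset$. Then $\Pr(z\in U)\leq d(s,z)\Pr(s\in U)$ whenever $z$ is reachable from $s$.
\end{thm}

\begin{proof}
Write $P(z):=\Pr(z\in U)$. Let $M$ be the maximum of $P(z)/d(s,z)$ over the vertices $z$ reachable from $s$. We must show that $s$ is a maximiser. Suppose not. Take a least-cost path from $s$ to some maximiser, let $y$ be the first maximiser on it, and let $x$ be the vertex before $y$. Then $P(y)=M\,d(s,y)=M\,d(s,x)\,\omega(xy)$.

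Consider $e\in E(x,y)$, and let $z$ attain the minimum that defines $\rho(e)$. By (a), $y\in U$ implies $z\in U$. Also $P(z)\leq M\,d(s,z)\leq M\,d(s,x)\,d(x,z)$. Hence
$$\Pr(e\in F\text{ and }y\in U)\;\leq\;\Pr(e\in F\mid z\in U)\,P(z)\;\leq\;M\,d(s,x)\,\rho(e).$$
By (b) and the union bound,
$$P(x)\;\geq\;P(y)-M\,d(s,x)\sum_{e\in E(x,y)}\rho(e)\;\geq\;M\,d(s,x).$$
So $x$ is a maximiser, contrary to the choice of $y$.
\end{proof}

\section{Reflection}
\label{Reflection}

The inductive proof of Theorem~\ref{General} establishes $P(A\cup\{v\})\geq\beta P(A)$ for all $A$ and all $v\notin A$. It multiplies $k$ of these inequalities to bound $P(A\setminus T)$, and finally multiplies $|V(G)|$ of them to bound $P(V(G))$. In our proof both bounds are instances of the maximality of $A$. The strengthened hypothesis, the induction and both telescoping products therefore disappear, and only the count of extensions remains.

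The argument is a discrete maximum principle. With $f(A):=P(A)/\beta^{|A|}$, the count says that for every $A$ and every $v\notin A$,
$$c\,f(A)\;\leq\;\beta\,f(A\cup\{v\})+\sum_{e}\beta^{-|T_e|}f(A\setminus T_e).$$
Here $e$ ranges over the edges with $v\in e\subseteq A\cup\{v\}$, and $T_e$ is the set $T$ from the proof. By \eqref{Key}, the coefficients on the right sum to at most $c$. So $f(A)$ is at most a weighted average of values of $f$, and a maximum at $A$ forces a maximum at $A\cup\{v\}$.

This reasoning does not need the sets $A\setminus T_e$ to precede $A\cup\{v\}$ in any order, which distinguishes it from taking a minimal counterexample to the inductive lemma. Theorem~\ref{LCL} shows the difference. Its digraph may contain cycles, so there is no evident parameter for an induction, and the proof in \cite{Bernshteyn17} instead iterates a monotone map and passes to the limit. The extremal argument handles cycles with no extra work.

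\end{document}
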